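\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sharp high energy bounds on the Born series for Coulomb potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

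\begin{abstract}
We determine the rate of convergence of the Born series on non-trapping asymptotically conic manifolds, for long-range potentials with several Coulomb singularities. The loss of $\sigma^\epsilon$ per term in a theorem of Sussman and Wunsch can be reduced to a logarithm of the frequency $\sigma$, but cannot be removed. The radius of convergence in the coupling constant is always at least a multiple of $\sigma\log\log\sigma/\log\sigma$, and this order is attained when a lens focuses one singularity onto another. Without focusing, for instance on Euclidean space, the radius is at least a multiple of $\sigma$, and our bound is attained term by term by the hydrogen atom.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a connected non-trapping asymptotically conic manifold $X$ of dimension $d\ge2$, such as $\R^d$, and finitely many marked points in its interior. Let $r$ equal the distance to the marked point near each of them, equal the radial coordinate near infinity, and be smooth and positive elsewhere. Our potentials satisfy
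\begin{equation}\label{eq:V}
|\nabla^kV|\le C_k\,r^{-1-k},\qquad k=0,1,2,\dots.
\end{equation}
They may thus have Coulomb singularities and a Coulomb tail. This is the class $r^{-1}S^0$ of \cite{SW}, except that complex values are allowed. Let $\triangle\ge0$ be the Laplacian, and $R_0(\sigma\pm i0)$ its limiting resolvent at energy $\sigma^2$. The Born series for the resolvent of $\triangle+\lambda V$ is
\[
\sum_{j\ge0}\lambda^jB_j,\qquad B_j=R_0(\sigma\pm i0)\big(-VR_0(\sigma\pm i0)\big)^j .
\]
For $\chi\in C_c^\infty(X^\circ)$, write $\rad(\sigma)$ for the radius of convergence of $\sum\lambda^j\chi B_j\chi$ in the $L^2\to L^2$ norm.

Sussman and Wunsch \cite[Theorem 1]{SW} proved, for $d\geq3$ and every $\epsilon>0$, that
\[
\|\chi B_j\chi\|\le(C_\epsilon\,\sigma^{-1+\epsilon})^{j+1},
\]
so that $\rad(\sigma)\gtrsim\sigma^{1-\epsilon}$. They left open whether the singularities really cause a loss. One might hope for $\epsilon=0$. Failing that, one might hope for convergence whenever the Sommerfeld parameter $|\lambda|/\sigma$ is small. We show that the first statement is false, and that the second depends on the geometry.

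For $\nu>0$, let $\|B\|_\nu$ be the norm of $\jb r^{-1/2-\nu}B\jb r^{-1/2-\nu}$ on $L^2$. It controls $\|\chi B\chi\|$.

\begin{theorem}\label{thm:general}
For each $\nu>0$ there are $C,\Sigma>0$ such that, for all $\sigma\ge\Sigma$ and $j\ge1$,
\begin{equation}\label{eq:general}
\|B_j\|_\nu\le\frac C\sigma\left[\frac{C\log\sigma}{\sigma}\Big(\frac1j+\frac1{\log\log\sigma}\Big)\right]^j.
\end{equation}
In particular $\rad(\sigma)\gtrsim\sigma\log\log\sigma/\log\sigma$. If $V$ is real and $\sigma$ is large, then $\sum B_j$ converges to $R_V(\sigma\pm i0)$, and the error after $J$ terms is $O(\sigma^{-J-1}\log^J\sigma)$.
\end{theorem}

Call the marked points \emph{non-focusing} if the following holds for some $\alpha>0$ and each marked point $p$. The unit vectors at $p$ whose geodesic, after leaving a fixed small ball about $p$, comes within distance $s$ of a marked point form a set of measure $O(s^\alpha)$. This is true if the marked points are not conjugate to each other or to themselves. It is true for \emph{every} choice of marked points if the metric is real analytic (Appendix \ref{app:nf}).

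\begin{theorem}\label{thm:nf}
If the marked points are non-focusing, then \eqref{eq:general} improves to
\begin{equation}\label{eq:nf}
\|B_j\|_\nu\le\frac C\sigma\left[\frac C\sigma\Big(1+\frac{\log\sigma}j\Big)\right]^j .
\end{equation}
In particular $\rad(\sigma)\gtrsim\sigma$.
\end{theorem}

Both bounds are sharp.

\begin{theorem}\label{thm:sharp}
{\rm(a)} Let $X^\circ=\R^d$, $V=1/|x|$, and $\chi=1$ near the origin. There are $c,\Sigma>0$ such that, for all $\sigma\ge\Sigma$ and $j\ge1$,
\[
\|\chi B_j\chi\|\ge\frac c\sigma\Big(\frac1{(d-1)\sigma}\Big)^j\sum_{k=0}^j\frac{((d-1)\log2\sigma)^k}{k!}.
\]
Thus \eqref{eq:nf} is attained for all $j$ and $\sigma$, up to the value of $C$.

{\rm(b)} Let $d\ge3$. There are a non-trapping metric on $\R^d$, Euclidean outside a compact set, and a sum $V$ of two cut-off Coulomb potentials, such that for $\chi=1$ on $\supp V$,
\[
\rad(\sigma)=(1+o(1))\,\frac{\sigma\log\log\sigma}{\log\sigma}\qquad\text{as }\sigma\to\infty.
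\]
\end{theorem}

\begin{remark*}
Let $d\geq 3$. Suppose that a bound $\|\chi B_j\chi\|\le C\sigma^{-1}(C\Lambda_j(\sigma)/\sigma)^j$ holds for all $X$ and $V$, with $\Lambda_j$ nonincreasing in $j$. Then (a) forces $\Lambda_j\gtrsim\log\sigma/j$, and (b) forces $\Lambda_j\gtrsim\log\sigma/\log\log\sigma$. In this sense \eqref{eq:general} is the best possible general bound. We do not determine the best constants, and we do not revisit the higher Sobolev estimates of \cite{SW}.
\end{remark*}

The mechanism is as follows. The size of the Born terms is governed by the resolvent at complex coupling $\lambda=\eta\sigma$. A wave that hits a singularity acquires the Coulomb phase $\sigma^{-i\eta}$, which for complex $\eta$ is an amplification. Part of the wave, of relative size $|\eta|$, is diffracted and may travel to another singularity. Normally it arrives too spread out to matter. If it is refocused, a feedback loop forms once $|\eta|\sigma^{|\eta|}\approx1$, that is, once $|\eta|\approx\log\log\sigma/\log\sigma$.

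In \S\ref{sec:est} we remove a small core around each singularity and estimate the remaining operator by a positive commutator argument. The cores are restored by a Neumann series in general, and by a parametrix in the non-focusing case. Cauchy's inequalities then give Theorems \ref{thm:general} and \ref{thm:nf} in \S\ref{sec:conv}. The two examples occupy \S\ref{sec:hydrogen} and \S\ref{sec:lens}.

Convergence of the Born series at high energy is an old subject; see \cite{Ko54,ZK58,We63} and the account in \cite{SW}. The idea that the logarithms in Coulomb Born terms sum to a phase goes back to Dalitz \cite{Da51}. The closest work is \cite{SW}, which rests on Hintz's propagation estimates through cone points \cite{Hi21}. We do not use those estimates, but our weight near a marked point imitates his variable orders. Our commutator argument follows Vasy and Zworski \cite{VZ00}, with exponential weights of logarithmic size as in \cite{Ma02}. The principle that diffraction is weak in the absence of focusing is due to Melrose and Wunsch \cite{MW04}. It was applied to several cone points by Baskin and Wunsch \cite{BW13}, and resonances generated by diffractive orbits are studied in \cite{HW17}.

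\section{Definition of the Born series}\label{sec:def}

Complex conjugation exchanges the signs $\pm$, so we treat only $+$. After multiplying the metric $g$ by a large constant, we may assume that $r$ is the distance function on disjoint normal balls of radius $5$ about the marked points, and that $r\geq5$ elsewhere. We may also assume that, on these balls and near infinity,
\begin{equation}\label{eq:hess}
\operatorname{Hess}r\ge\frac1{2r}(g-dr^2).
\end{equation}
Throughout, $h=1/\sigma$, $L=\log\sigma$, and $H_h^{\pm1}$ are the semiclassical Sobolev spaces. We fix a nonincreasing $\zeta\in C^\infty(\R)$ equal to $1$ on $(-\infty,1]$ and supported in $(-\infty,2)$, and put $\theta=1-\zeta$.

The inequality $\int|u|^2/|x|\le\frac2{d-1}\|u\|\|\nabla u\|$ on $\R^d$ shows that
\begin{equation}\label{eq:hardy}
\|hV\|_{H^1_h\to H_h^{-1}}\lesssim1,
\end{equation}
and that $V:H^1\to H^{-1}$ is compact. We study
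\[
P=h^2\triangle-1-i\varepsilon+h\eta V,\qquad \eta\in\mathbb C,\quad 0<\varepsilon\le h^2 .
\]
As a map $\jb r^{-1}H^1\to\jb r^{-1}H^{-1}$, this is a compact perturbation of an invertible operator. So an a priori estimate on $C_c^\infty$ in the norms used below implies invertibility. Near $\eta=0$,
\begin{equation}\label{eq:taylor}
P^{-1}=\sigma^2\sum_j(\sigma\eta)^jB_j^\varepsilon ,
\end{equation}
where $B_j^\varepsilon$ is the Born term at energy $\sigma^2(1+i\varepsilon)$.

In \cite[\S2]{SW}, $B_j$ is defined by composition in scattering Sobolev spaces of variable decay order $\mathsf s$. Here $\mathsf s$ decreases along the flow, from above $-1/2$ at the incoming radial set to below $-1/2$ at the outgoing one. For such $\mathsf s$ and fixed $\sigma$, the free resolvent $H_{\rm sc}^{-1,\mathsf s+1}\to H_{\rm sc}^{1,\mathsf s}$ is uniformly bounded and converges weakly as $\varepsilon\to0$ \cite{Me94,Va18}. The map $V:H_{\rm sc}^{1,\mathsf s}\to H_{\rm sc}^{-1,\mathsf s+1-\delta}$ is compact for $\delta>0$. Lowering the order slightly at each factor, we see that $B_j^\varepsilon\to B_j$ weakly. It therefore suffices to bound $B_j^\varepsilon$ uniformly in $\varepsilon$.

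\section{Semiclassical estimates at complex coupling}\label{sec:est}

Fix $0<\nu\le1/8$. We use a parameter $M$ with $M_0\le M\le h^{-1/2}$, where $M_0$ is a large constant. All constants are independent of $h,M,\varepsilon,\eta$. The \emph{core} is the set $\{r\le2hM\}$. Write
\[
P=P'+U,\qquad U=h\eta\,\zeta(r/hM)V,
\]
so that $P'$ has the smooth potential $V'=\theta(r/hM)V$. Define
\begin{gather*}
\kappa=\frac{\log M}L,\qquad\rho=(r^2+h^2M^2)^{1/2},\qquad\mu=M\jb r,\\
w=\frac\kappa\rho+\frac{hM}{\rho^2}+\frac1{\jb r},\qquad m=w^{1/2}\mu^{-\nu},
\end{gather*}
and the norms $\|u\|_\cX=\|mu\|_{H^1_h}$ and $\|f\|_\cY=\|m^{-1}f\|_{H_h^{-1}}$. Considering $r\le1$ and $r\ge1$ separately, one checks that
\begin{equation}\label{eq:weights}
\frac\kappa\rho\le w\lesssim\frac1\rho,\qquad\frac h{\rho^2}\lesssim\frac w\mu,\qquad m^{-2}\asymp hM^{1+2\nu}\ \text{ on the core}.
\end{equation}

\subsection{The calculus and the escape function}

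Cover $X^\circ$, with bounded overlap, by balls (``cells'') whose radius is a small multiple of $\rho$. On each cell all our weights are comparable to constants. Dividing the metric by the value of $\rho^2$ at the center makes the cells a uniformly smooth family of charts. In these charts $h^2\triangle$ is a semiclassical Laplacian with parameter $h/\rho$.

For a weight $n$, let $S(n)$ consist of the symbols supported in $|\xi|\le2$ whose derivatives in these charts are all $O(n)$. Quantize cell by cell, using a partition of unity; this is a simple case of \cite{Hi24}. Write $O(n)$ for a sum of operators, one supported in a fixed dilate of each cell, with norms $\lesssim n$ from $H_h^{-1}$ to $H_h^1$. Let $H$ be the Hamilton vector field of $|\xi|^2/2$. For $a\in S(n)$ and $b\in S(n')$, the standard calculus \cite{Zw12} in each cell gives
\begin{equation}\label{eq:calc}
\begin{gathered}
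\Op(a)=O(n),\qquad\Op(a)^*\Op(b)=\Op(\bar ab)+O(nn'h/\rho),\\
\tfrac ih[h^2\triangle,\Op(a)^*\Op(a)]=\Op(2H|a|^2)+O(n^2h/\rho^2),\\
a\ge0\ \Longrightarrow\ \Re\jb{\Op(a)u,u}\gtrsim-\|(nh/\rho)^{1/2}u\|^2 .
\end{gathered}
\end{equation}
The product rule also applies to multiplication by the weights, and by $V'$, which obeys $|\nabla^kV'|\lesssim\rho^{-1-k}$. Each remainder is local and involves finitely many derivatives of the symbols.

We need some functions that decrease along the flow. Let $0\le\beta\in C_c^\infty(X^\circ)$. Let $I_\beta(x,\xi)$ be the integral of $\beta$ along the forward unit speed geodesic. It is smooth and bounded by non-trapping, and $HI_\beta=-|\xi|\beta$. Take $R$ large, with $\supp\beta\subset\{r<R\}$, and write $\xi_r=\jb{dr,\xi}$. For a smooth nondecreasing $\vartheta$ with $\vartheta(0)=0$ and $0\le\vartheta(I_\beta)\le1$, set
\begin{equation}\label{eq:q}
q=1-(1-\Theta)\big(1-\vartheta(I_\beta)\big),\qquad\Theta=\theta(r/R)\,\theta(-8\xi_r/|\xi|).
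\end{equation}
By \eqref{eq:hess}, $H\Theta\le0$, and hence $Hq\le0$. Also, $r\xi_r$ increases at rate at least $1/2$ along unit speed geodesics in $r\ge R$. So over $r\ge2R$ we have $\Theta=1$ wherever $I_\beta\ne0$. Thus $q=\Theta$ there, and $q$ is a symbol of order zero. We make two choices.
\begin{itemize}
\item $q_0$: take $\beta=1$ on a large compact set, and $\vartheta$ linear. Then $Hq_0\le-c|\xi|$ over that set.
\item $q_s$, for $0<s\le1/10$: take $\beta=s^{-1}\zeta(r/2s)$ and $\vartheta(I)=\theta(2I)$. Then $q_s=1$ over $r\le s$, and each derivative of $q_s$ is bounded by a power of $1/s$. Over $r\le2$, $q_s$ vanishes unless the forward geodesic meets $\{r\le4s\}$.
\end{itemize}

\begin{lemma}\label{lem:G}
There is a real function $G$ on $\{1/2\le|\xi|\le2\}$ with $HG\gtrsim w$, such that $G$ and all its derivatives in the cell charts are $O(\log\mu)$.
\end{lemma}

\begin{proof}
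By \eqref{eq:hess}, for $\phi\ge0$ we have
\[
H(\phi(r)\xi_r)\ge\phi'\xi_r^2+\frac\phi{2r}(|\xi|^2-\xi_r^2).
\]
Near the marked points take $\phi(r)=\int_0^r(\kappa/\rho+hM/\rho^2)$. This is a smooth odd function of $r$, and it is $O(\kappa L+1)=O(\log M)$. It is concave for $r>0$, so $\phi/r\ge\phi'$ and $H(\phi\xi_r)\ge\frac12\phi'|\xi|^2$. Near infinity take $\phi=\log r$, which gives $H(\phi\xi_r)\gtrsim1/r$. Cut these two symbols off and add them. The errors are $O(\log M)$ and lie over a fixed compact set. Subtracting $C(\log M)q_0$, with $C$ large, absorbs them and supplies the term $1/\jb r$ on that set.
\end{proof}

Let $\psi=\psi(|\xi|)\geq 0$ be supported in $(1/2,2)$ and equal to $1$ near $1$. Fix $\gamma>0$ so small that $\psi e^{\pm\gamma G}\in S(\mu^\nu)$.

\subsection{The basic estimate}

\begin{proposition}\label{prop:basic}
There are $c,M_0,N$ such that the following hold for $|\eta|\le c\kappa$.

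{\rm(a)} $P'$ is invertible, and $R'=(P')^{-1}$ satisfies $\|R'\|_{\cY\to\cX}\lesssim h^{-1}$.

{\rm(b)} Let $h$ be small, $M\le h^{-1/4}$, $h^{1/4}\le s\le1/10$, and $A_s=\Op(q_s\psi e^{-\gamma G})$. If $f\in L^2$ is supported in $\{1\le r\le2\}$, then
\[
\|mR'f\|_{H^1_h(r\le s/2)}\lesssim Mh^{-1}\big(\|A_sf\|+h^{1/2}s^{-N}\|f\|\big).
\]
\end{proposition}

\begin{proof}
(a) Let $a=\psi e^{-\gamma G}$, $A=\Op(a)$, and $\cE(u)=\|\mu^\nu h^{1/2}\rho^{-1}u\|^2$. By \eqref{eq:calc},
\[
\frac2h\Im\jb{AP'u,Au}=\Re\big\langle\Op\big(2Ha^2+2a^2\Im(\eta V')\big)u,u\big\rangle-\frac{2\varepsilon}h\|Au\|^2+O(\cE(u)).
\]
Lemma \ref{lem:G} gives $Ha^2\le-c_1wa^2$, while $|\eta V'|\lesssim|\eta|w/\kappa$. So for small $c$ the symbol on the right is at most $-c_1wa^2$. It lies in $S(\mu^{2\nu}/\rho)$. The last line of \eqref{eq:calc} and Cauchy--Schwarz give
\begin{equation}\label{eq:comm}
\|w^{1/2}Au\|^2\lesssim h^{-2}\|w^{-1/2}AP'u\|^2+\cE(u).
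\end{equation}

Take a cutoff $\psi_1(|\xi|)$ equal to $1$ near $1$ and supported where $\psi=1$. Then $\psi_1m=b\,w^{1/2}a$ with $b\in S(1)$, and $|\xi|^2-1-i\varepsilon$ is elliptic on $\supp(1-\psi_1)$. The elliptic estimate in each cell therefore yields
\begin{equation}\label{eq:ell}
\|mu\|_{H^1_h}^2\lesssim\|w^{1/2}Au\|^2+\|mP'u\|^2_{H_h^{-1}}+\cE(u).
\end{equation}
Here the remainder has weight $\mu^{2\nu}(h/\rho)m$, which is covered by $\cE$ because $hw\lesssim1$. For the same reason, $\|mf\|_{H_h^{-1}}\lesssim h^{-1}\|f\|_\cY$. Moreover $\|w^{-1/2}Af\|\lesssim\|f\|_\cY$. Finally, by \eqref{eq:weights},
\[
\mu^{2\nu}h\rho^{-2}\lesssim\mu^{4\nu-1}m^2\le M^{-1/2}m^2 .
\]
So $\cE(u)$ can be absorbed if $M_0$ is large. This proves $\|u\|_\cX\lesssim h^{-1}\|P'u\|_\cY$.

(b) Repeat the argument with $a=q_s\psi e^{-\gamma G}$ and $u=R'f$. Since $Hq_s\le0$, the inequality $Ha^2\le-c_1wa^2$ persists. In cells well inside $\{r\le s/2\}$ the remainders are unchanged. In all other cells $\rho\gtrsim s$, and the derivatives of $q_s$ cost a fixed power of $1/s$. Thus \eqref{eq:comm} holds with $\cE(u)$ replaced by
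\[
M^{-1/2}\|mu\|^2_{L^2(r\le s/2)}+hMs^{-N}\|mu\|^2 .
\]
Now sum the elliptic estimate only over the cells meeting $\{r\le s/2\}$, on which $q_s=1$ and $f=0$. Absorb the first error term. Bound the second by (a), which gives $\|mu\|\lesssim h^{-1}M^\nu\|f\|$.
\end{proof}

\begin{proposition}\label{prop:general}
There is $c>0$ such that $\|P^{-1}\|_{\cY\to\cX}\lesssim h^{-1}$ whenever $|\eta|\le c\kappa$ and $|\eta|M^2\le c$.
\end{proposition}

\begin{proof}
By \eqref{eq:hardy} and \eqref{eq:weights}, $\|U\|_{\cX\to\cY}\lesssim h|\eta|M^{1+2\nu}$. So $U$ can be absorbed in Proposition \ref{prop:basic}(a).
\end{proof}

The constants depend on $V$ only through finitely many of the $C_k$ in \eqref{eq:V}. Taking $X^\circ=\R^d$, $M=M_0$ and $h=M_0^{-2}$, and rescaling, we obtain an estimate at unit frequency.

\begin{corollary}\label{cor:flat}
Suppose that $|\partial^\beta W(y)|\le C_\beta|y|^{-1-|\beta|}$ on $\R^d$. For $|\eta|\le c$ and small $\varepsilon>0$,
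\[
\big\|\jb y^{-1/2-\nu}(\triangle-1-i\varepsilon+\eta W)^{-1}\jb y^{-1/2-\nu}\big\|_{H^{-1}\to H^1}\le C,
\]
where $c$ and $C$ depend only on $d$, $\nu$ and the $C_\beta$.\qed
\end{corollary}

\subsection{The estimate for non-focusing marked points}

We now remove the condition $|\eta|M^2\le c$.

\begin{proposition}\label{prop:nf}
If the marked points are non-focusing, there are $\delta,c,C>0$ such that $\|P^{-1}\|_{\cY\to\cX}\lesssim h^{-1}M^C$ for small $h$, $M_0\le M\le h^{-\delta}$ and $|\eta|\le c\kappa$.
\end{proposition}

\begin{proof}
Let $\mathcal C\subset H_h^{-1}$ be the space of distributions supported in the core. It suffices to find a right inverse $F$ of $1+UR'$ on $\mathcal C$, of norm $O(M^2)$. Indeed, $R'-R'FUR'$ is then a right inverse of $P$, hence the inverse, and it is bounded by Proposition \ref{prop:basic}(a) and \eqref{eq:weights}. So let $f\in\mathcal C$ have norm $1$ and be supported near one marked point. We shall find $\tilde f\in\mathcal C$, linear in $f$, with
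\begin{equation}\label{eq:goal}
\|\tilde f\|\lesssim M^2,\qquad(1+UR')\tilde f=f+o(1).
\end{equation}
Let $\nu'>0$ be small. We write $\lessapprox$ for an inequality up to a factor $O(M^{C}h^{-C\nu'})$, where the exponent $C$ is absolute.

(i) \emph{A flat model.} Use normal coordinates $x=r\omega$, with volume form $\mathsf j\,dx$. By the Gauss lemma, $\mathsf j^{1/2}\triangle\,\mathsf j^{-1/2}=\triangle_e+Q$, where $\triangle_e$ is the Euclidean Laplacian. The operator $Q$ has two useful forms. In polar coordinates it is a second order operator in $\omega$ alone, with bounded coefficients. In Cartesian coordinates it is $\sum\partial_k\,O(r^2)\,\partial_l+O(1)$. On $\R^d$, put
\[
V_\flat=\zeta(r/2)V,\qquad P_\flat=h^2\triangle_e-1-i\varepsilon+h\eta V_\flat,\qquad v=P_\flat^{-1}(\mathsf j^{1/2}f).
\]
Apply Corollary \ref{cor:flat} with $y=x/h$, $W(y)=hV_\flat(hy)$ and exponent $\nu'$. It gives
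\begin{equation}\label{eq:v}
\|\jb{x/h}^{-1/2-\nu'}v\|_{H_h^1}\lesssim M^{1/2+\nu'},\qquad\|v\|_{H^1_h(r\le8hM)}\lesssim M^2 .
\end{equation}

(ii) \emph{Angular regularity.} Let $\Omega$ stand for the rotation vector fields, and let $v_1=\theta(r/3hM)v$. Then $P_\flat v_1$ is supported where $3hM\le r\le6hM$. Interior elliptic regularity gives $\|\Omega^\beta P_\flat v_1\|\lessapprox1$ for $|\beta|\le2$. We have $[P_\flat,\Omega]=-h\eta(\Omega V_\flat)$, and $|h\Omega^\beta V_\flat|\lesssim h^{-2\nu'}\jb{x/h}^{-1-2\nu'}$ on $\supp v_1$, because $V_\flat$ has compact support. Commuting twice and using Corollary \ref{cor:flat}, we get
\begin{equation}\label{eq:ang}
\|\jb r^{-1}\Omega^\beta v_1\|_{H^1_h}\lessapprox h^{-1/2},\qquad|\beta|\le2 .
\end{equation}

(iii) \emph{The solution is outgoing.} For $r\ge1$, set
\[
k=\sqrt{1+i\varepsilon}-\frac{h\eta V_\flat}{2\sqrt{1+i\varepsilon}},\qquad z=(hD_r-k)\big(r^{(d-1)/2}v\big).
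\]
The equation $P_\flat v=0$ becomes $(hD_r+k)z=h^2Z$, where $\int_1^\infty\|Z\|_{L^2_\omega}\,dr\lessapprox h^{-1/2}$ by \eqref{eq:ang}. Since $z\in L^2$, we may integrate inward from infinity. The integrating factor $\exp(\frac ih\int_r^{r'}k)$ is bounded for $r'\ge r$. Hence $\sup_r\|z\|_{L^2_\omega}\lessapprox h^{1/2}$. As $k=1+O(h)$,
\begin{equation}\label{eq:out}
\|(hD_r-1)v\|_{L^2(1\le r\le2)}\lessapprox h^{1/2}.
\end{equation}

(iv) \emph{Return to $X$.} Let $u=\mathsf j^{-1/2}\zeta(r)v$. Then
\[
Pu=f+f_1+e,\qquad f_1=-2ih\,\zeta'(r)\,\mathsf j^{-1/2}v,\qquad\|e\|_{H_h^{-1}}\lessapprox h^{3/2},
\]
with $e$ supported in $r\le2$. Indeed, the remainder in $[h^2\triangle_e,\zeta]v$ is controlled by \eqref{eq:out}. The term $h^2Q(\zeta v_1)$ is controlled by \eqref{eq:ang} and the polar form of $Q$. The term $h^2Q(v-v_1)$ is controlled by \eqref{eq:v} and the Cartesian form. Proposition \ref{prop:basic}(a) and \eqref{eq:weights} now give $\|UR'e\|_{H_h^{-1}}\lessapprox h$.

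(v) \emph{Little comes back to the cores.} By \eqref{eq:ang} and \eqref{eq:out},
\[
\|f_1\|_{L^2_rH^1_\omega}\lessapprox h^{1/2},\qquad\|(hD-dr)f_1\|\lessapprox h^{3/2}.
\]
Expand the symbol $a$ of $A_s$ to first order about $\xi=dr$. After enlarging $N$, this gives
\[
\|A_sf_1\|\lessapprox\|a(x,dr)f_1\|+h^{3/2}s^{-N}.
\]
By the non-focusing hypothesis, $a(x,dr)$ vanishes on $1\le r\le2$ unless $\omega$ lies in a set of measure $O(s^\alpha)$. H\"older's inequality and Sobolev embedding on the sphere give $\|a(x,dr)f_1\|\lessapprox h^{1/2}s^{\alpha/d}$. By Proposition \ref{prop:basic}(b) and \eqref{eq:weights},
\[
\|UR'f_1\|_{H_h^{-1}}\lessapprox s^{\alpha/d}+h^{1/2}s^{-N}.
\]
Take $s=h^{1/4N}$, and then $\nu'$ and $\delta$ small. We obtain $UR'(f_1+e)=o(1)$.

Finally, let $\tilde f=f-Uu$. Its norm is $O(M^2)$ by \eqref{eq:v}. Since $P'u=\tilde f+f_1+e$, we have $(1+UR')\tilde f=f-UR'(f_1+e)$. This is \eqref{eq:goal}.
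\end{proof}

\section{Convergence of the Born series}\label{sec:conv}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:nf}]
We may assume $\nu\le1/8$. Since $m\ge M^{-\nu}\jb r^{-1/2-\nu}$, each of Propositions \ref{prop:general} and \ref{prop:nf} gives $\|P^{-1}\|_\nu\lesssim h^{-1}M^C$ on the disc $|\eta|\le c\log M/L$, for those $M$ for which it applies to the whole disc. The inverse is holomorphic in $\eta$. By \eqref{eq:taylor} and Cauchy's inequalities,
\[
\|B_j^\varepsilon\|_\nu\lesssim hM^C\Big(\frac{hL}{c\log M}\Big)^j .
\]
In general, take $\log M=\log M_0+\min(j,\frac14\log L)$. Then $\kappa M^2=o(1)$, so Proposition \ref{prop:general} applies. In the non-focusing case, take $\log M=\log M_0+\min(j,\frac12\delta L)$. In both cases $M^C\lesssim e^{Cj}$. Letting $\varepsilon\to0$ gives \eqref{eq:general} and \eqref{eq:nf}.

At $\eta=h$, the series \eqref{eq:taylor} converges geometrically, uniformly in $\varepsilon$. So we can pass to the limit term by term, and $\sum B_j=R_V(\sigma+i0)$. The bound on the error follows by summing \eqref{eq:general} over $j\ge J$.
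\end{proof}

\section{Example: the hydrogen atom}\label{sec:hydrogen}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
From now on, $a=(d-1)/2$. Put $z=-i\lambda/2\sigma$. On radial functions, conjugated by $r^a$, the operator is $D_r^2+a(a-1)r^{-2}+\lambda/r-\sigma^2$. Its null space is spanned by Whittaker functions
\[
w_\pm(r)=e^{\pm i\sigma r}(2\sigma r)^{\pm z}\big(1+O(1/\sigma r)\big).
\]
These are entire in $z$, and the error bound is locally uniform in $z$. By the connection formula \cite[\S13.14(vii)]{DLMF}, the outgoing Green function for real $\lambda$ is
\[
\frac i{2\sigma}\Big(w_-(r_<)+e^{-i\pi a}\frac{\Gamma(a-z)}{\Gamma(a+z)}\,w_+(r_<)\Big)w_+(r_>),
\]
where $r_<$ and $r_>$ are the smaller and larger of the two radii. By \S\ref{sec:conv}, its Taylor coefficients in $\lambda$ are the radial parts of the $B_j$.

Take $0\le\beta\in C_c^\infty(0,\infty)$, nonzero and supported where $\chi=1$. Integrate the Green function against $\beta(r)e^{-i\sigma r}$ in both variables. Up to a factor of modulus $1/2\sigma$, the result is
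\[
\frac{(2\sigma)^{2z}}{1-z/a}\,\Psi_\sigma(z)+E_\sigma(z),\qquad
\Psi_\sigma(z)=\frac{\Gamma(a+1-z)}{a\,\Gamma(a+z)}\Big(\int\beta r^z\,dr+O(h)\Big)^2 .
\]
On the disc $|z|\le a+\frac12$, the function $E_\sigma$ is holomorphic and uniformly bounded, and $\Psi_\sigma$ converges uniformly to a limit $\Psi$ which is positive on $[0,a]$.

Let $x=2a\log2\sigma$ and $e_j=\sum_{k\le j}x^k/k!$, with $e_j=0$ for $j<0$. The $j$th coefficient of $(2\sigma)^{2z}/(1-z/a)$ is $a^{-j}e_j$. That of $E_\sigma$ is $o(a^{-j}e_j)$, uniformly in $j\ge1$, because $e_j\geq x$. So the $j$th coefficient of the whole expression is
\[
a^{-j}e_j\Big(\sum_k\Psi_{\sigma,k}\,a^k\,\frac{e_{j-k}}{e_j}+o(1)\Big),
\]
where $\Psi_{\sigma,k}$ are the coefficients of $\Psi_\sigma$. Consider any sequence of pairs $(j,\sigma)$ with $\sigma\to\infty$ and $\min(1,j/x)\to\tau\in[0,1]$. Comparing consecutive terms of $e_j$ shows that $e_{j-k}/e_j\to\tau^k$ for each $k$. As $e_{j-k}\le e_j$, dominated convergence shows that the bracket tends to $\Psi(a\tau)>0$. Hence the bracket is bounded away from zero, uniformly in $j\ge1$ and large $\sigma$. This is the stated lower bound. It matches \eqref{eq:nf} because $e_j\ge\max(1,x/j)^j$.
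\end{proof}

\section{Example: two charges and a lens}\label{sec:lens}

In this section $d\ge3$, and we prove Theorem \ref{thm:sharp}(b).

\subsection{The metric}

Write $x=(x_1,x')$, and mark the points $p_1=(-D,0)$ and $p_2=(D,0)$, where $D$ is large and fixed. Let $l(x')=(D^2+|x'|^2)^{1/2}$. Choose a smooth, radially nonincreasing $\beta(x')$ supported in $|x'|\le2$, with $0\le\beta\le1$ and $\{\beta=1\}=\{|x'|\le1\}$.

In the slab $|x_1|\le3$, solve $|\nabla\Phi_+|=1$, $\partial_1\Phi_+>0$, with $\Phi_+=l-2\beta(l-D)$ on $x_1=0$. By the method of characteristics, $\Phi_+-|x-p_1|$ is $O(1/D)$ in $C^\infty$ and is supported in $|x'|\le3$. Put
\[
\Phi=|x-p_1|+\zeta(-x_1)\big(\Phi_+-|x-p_1|\big).
\]
Let $g=|\nabla\Phi|^2dx^2$ in the slab, and $g=dx^2$ elsewhere. This metric is Euclidean outside the \emph{lens} $\{-2\le x_1\le-1,\ |x'|\le3\}$. Geodesics are deflected by an angle $O(1/D)$, so $g$ is non-trapping.

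Since $|d\Phi|_g=1$, the geodesics from $p_1$ cross the slab along the gradient lines of $\Phi$. The optical length from $p_1$ to $p_2$ by way of $(0,x')$ is
\begin{equation}\label{eq:length}
\Phi(0,x')+l(x')=2D+2(1-\beta)(l-D).
\end{equation}
It is constant for $|x'|\le1$ and has no critical points in $|x'|>1$. Thus an open set of geodesics from $p_1$ refocuses at $p_2$. We take
\[
V=V_1+V_2,\qquad V_n=\frac{\zeta(2|x-p_n|)}{|x-p_n|},\qquad Y_n=\supp V_n .
\]

\subsection{Reduction to the sphere}

Let $R_g$ and $R_e$ be the outgoing inverses of $h^2\triangle_g-1$ and $h^2\triangle_e-1$. We use the standard facts that the cut-off $R_g$ is polynomially bounded in $1/h$, that it moves semiclassical wavefront set forward along geodesics, and, as a consequence, that geometrical optics describes its output \cite{Va89,DZ19}.

The operator $VR_g$ is compact on $L^2(Y_1\cup Y_2)$. The meromorphic function $\sum\lambda^j\chi B_j\chi$ has a pole at $\lambda=\sigma\eta$ exactly when $1+h\eta VR_g$ is not invertible. This follows from the resolvent identity, which expresses each of the perturbed resolvent and $(1+h\eta VR_g)^{-1}$ in terms of the other. We look for such points in the disc $|\eta|\le2\log L/L$.

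With $p_0=0$, define
\[
E_nb(x)=\int_{\Sph}e^{i\omega\cdot(x-p_n)/h}b(\omega)\,d\omega,\qquad c_h=\pi i(2\pi h)^{-d}.
\]
Let $\theta_\pm(\omega)=\theta_+(\pm\omega)$ be cutoffs equal to $1$ on $\pm\omega_1\ge3/4$ and supported in $\pm\omega_1>1/2$. Let $\Pi_\pm$ be the indicator functions of the latter caps. By stationary phase, the kernel of $R_e$ from $Y_1$ to the lens, and from the lens to $Y_2$, is that of $c_hE_0\theta_+E_0^*$, modulo $O(h^\infty)$. From $Y_1$ to $Y_2$ the same holds with $\theta_+^2$.

Put $\mathcal W=h^2(\triangle_g-\triangle_e)$ and $\mathcal T=\mathcal W-\mathcal WR_g\mathcal W$, so that $R_g=R_e-R_e\mathcal TR_e$. The operator $S=1-c_hE_0^*\mathcal TE_0$ is the scattering matrix of the lens, and so is unitary. It follows that
\[
R_g|_{Y_2\times Y_1}=c_hE_2\Gamma_+E_1^*+O(h^\infty),\qquad\Gamma_+=\theta_+e^{iD\omega_1/h}Se^{iD\omega_1/h}\theta_+ .
\]
The kernel of $R_g$ is symmetric. So $R_g|_{Y_1\times Y_2}=c_hE_1\Gamma_-E_2^*+O(h^\infty)$, where $\Gamma_-=\iota\Gamma_+^t\iota$ and $\iota$ is the antipodal map. No geodesic returns to $Y_n$, so $R_g=R_e+O(h^\infty)$ on $Y_n\times Y_n$.

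By Corollary \ref{cor:flat}, the diagonal blocks $1+h\eta V_nR_e$ have polynomially bounded inverses. Let
\[
t=c_hE_n^*(1+h\eta V_nR_e)^{-1}h\eta V_nE_n,
\]
which does not depend on $n$. Multiply $1+h\eta VR_g$ by the inverses of these blocks. Then use the following fact: for small $\mathsf O$, the operator $1+\mathsf A\mathsf B+\mathsf O$ is invertible if and only if $1+\mathsf B(1+\mathsf O)^{-1}\mathsf A$ is. We find that the poles are the points of non-invertibility of a holomorphic family
\begin{equation}\label{eq:reduced}
1+\begin{pmatrix}\Pi_+t\Pi_-&0\\0&\Pi_-t\Pi_+\end{pmatrix}\Gamma+O(h^\infty),\qquad
\Gamma=\begin{pmatrix}0&\Gamma_-\\\Gamma_+&0\end{pmatrix},
\end{equation}
acting on $L^2(\Sph)^2$.

\subsection{Locating the poles}

Lemma \ref{lem:back} below shows that, in operator norm,
\begin{equation}\label{eq:back}
\Pi_\mp t\Pi_\pm=i\eta e^{-i\eta L}(K_\pm+o(1)).
\end{equation}
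Here $K_\pm$ has kernel $c|\omega-\omega'|^{1-d}$, $c>0$, restricted to the two opposite caps.

Next we find the weak limit of $\Gamma$. For smooth $b,b'$, let $u=(1-R_g\mathcal W)E_1\theta_+b$ and $u'=E_2\theta_+b'$. To the right of the lens, $u$ is a superposition of plane waves with $\omega_1>0$ and of evanescent waves. Plancherel's theorem in $x'$ gives
\[
\jb{\Gamma_+b,b'}=\frac1{2i(2\pi h)^{d-1}}\int_{x_1=0}\big(h\partial_1u\,\overline{u'}-u\,h\partial_1\overline{u'}\big)\,dx'.
\]
Outside a compact part of this plane, $u'$ is $O(h^\infty\jb{x'}^{-\infty})$. On compact parts, stationary phase and geometrical optics give
\begin{align*}
u&=(2\pi h)^ae^{-i\pi a/2}e^{i\Phi/h}\big(n_1\cdot(\theta_+b)(\omega^{(1)})+O(h)\big),\\
u'&=(2\pi h)^ae^{i\pi a/2}e^{-il/h}\big(n_2\cdot(\theta_+b')(\omega^{(2)})+O(h)\big),
\end{align*}
and these expansions may be differentiated. Here $n_1,n_2>0$. The vector $\omega^{(1)}(x')$ is the initial direction of the geodesic from $p_1$ to $(0,x')$, and $\omega^{(2)}(x')$ is the direction from there to $p_2$.

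The phase of the integrand is \eqref{eq:length}. By the Riemann--Lebesgue lemma, only $|x'|\le1$ contributes in the limit. Since $\|\Gamma_+\|\le1$, the operator $e^{i\pi a-2iD/h}\Gamma_+$ converges weakly to $J_+$, where
\[
\jb{J_+b,b'}=\int_{|x'|\le1}n(x')\,b(\omega^{(1)})\,\overline{b'(\omega^{(2)})}\,dx',\qquad n>0 .
\]
Likewise $e^{i\pi a-2iD/h}\Gamma\to J$ weakly, where $J$ is built from $J_+$ and $J_-=\iota J_+^t\iota$.

Put $K=\operatorname{diag}(K_-,K_+)$, which is Hilbert--Schmidt. The trace
\[
\operatorname{tr}(KJ)^2=2\operatorname{tr}(K_-J_-K_+J_+)
\]
is the integral of a positive function. By Lidskii's theorem, $KJ$ has a nonzero eigenvalue. Factor $K=K'K''$ with both factors compact. Then $\mathsf C=K''JK'$ has the same nonzero eigenvalues as $KJ$.

By \eqref{eq:back}, the family \eqref{eq:reduced} is
\[
1+\tau(K+o(1))\,e^{i\pi a-2iD/h}\Gamma+o(1),\qquad\tau=i\eta e^{-i\eta L}e^{2iD/h-i\pi a}.
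\]
If $|\eta|\le(1-\epsilon)\log L/L$, then $|\tau|\le L^{-\epsilon}\log L\to0$, and there is no pole.

Now let $z_h\in[0,2\pi)$ be congruent to $2D/h-\pi a$ modulo $2\pi$, and set
\[
\eta=\frac{i\log(L/\log L)+z_h+z}L,
\]
with $z$ in a bounded set. Then $\tau=-e^{-iz}(1+o(1))$. Move $K'$ to the right, using the fact preceding \eqref{eq:reduced}. Compact factors on both sides turn weak convergence into norm convergence. So the poles are the points of non-invertibility of a holomorphic family which converges uniformly to $1-e^{-iz}\mathsf C$.

The limit fails to be invertible at some $z_0$, and is invertible on a small circle about $z_0$. Suppose that the approximating families were invertible inside this circle, along a sequence $h\to0$. The maximum principle would then bound their inverses at $z_0$, so the limit would be invertible there. This is a contradiction. Hence, for all small $h$, there is a pole with $|\eta|=(1+o(1))\log L/L$. This proves Theorem \ref{thm:sharp}(b).\qed

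\appendix

\section{Criteria for non-focusing}\label{app:nf}

\begin{lemma}
The marked points are non-focusing in each of the following cases: {\rm(i)} no marked point is conjugate to a marked point, itself included; {\rm(ii)} the metric on $X^\circ$ is real analytic.
\end{lemma}

\begin{proof}
Fix marked points $p,p'$. By non-trapping, the vectors $v\in T_pX$ with $|v|\ge1$ and $\dist(\exp_pv,p')\le1$ form a compact set. Let $Z$ be the subset on which $\exp_pv=p'$. There is nothing to prove if $Z$ is empty. In case (i), $Z$ is finite and $\dist(v,Z)\lesssim\dist(\exp_pv,p')$, so we can take $\alpha=d-1$.

In case (ii), $Z$ is a compact analytic set. \L ojasiewicz's inequality \cite{BM88} gives $\dist(v,Z)\lesssim\dist(\exp_pv,p')^{\alpha}$ for some $\alpha>0$. By the Gauss lemma, $|v|$ is constant along smooth curves in $Z$, so $Z$ lies in finitely many spheres. It contains none of them entirely. Indeed, some geodesic from $p$ minimizes for all time, and it cannot meet another geodesic from $p$ at equal length. The directions of $Z$ therefore form a proper analytic subset of $\Sph$. The $\epsilon$-neighborhood of such a set has measure $O(\epsilon)$.
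\end{proof}

\section{Backscattering by a cut-off Coulomb potential}

\begin{lemma}\label{lem:back}
Formula \eqref{eq:back} holds uniformly for $|\eta|\le2\log L/L$.
\end{lemma}

\begin{proof}
Rescale by $y=(x-p_n)/h$. Let $W(y)=\zeta(2h|y|)/|y|$, and let $\mathsf R$ be the outgoing inverse of $\mathsf P=\triangle-1+\eta W$. As $W$ has compact support, the estimates of \S\ref{sec:est} pass to the limit $\varepsilon\to0$. Put
\[
Eb=\int e^{i\omega\cdot y}b\,d\omega,\qquad E_\eta=(1-\eta\mathsf RW)E,
\]
so that $t=c_1E^*\eta WE_\eta$ with $c_1=\pi i(2\pi)^{-d}$.

Let $u$ be the perturbed plane wave with direction $\omega'$. Then $(D_{y_1}-\omega_1')u$ is outgoing, and so equals $-\eta\mathsf R(D_{y_1}W)u$. Comparing far fields gives
\begin{equation}\label{eq:commt}
[\omega_1,t]=c_1\eta\,\iota E_\eta^t(D_{y_1}W)E_\eta .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\big\||y|^{-1}(e^{i\eta L/2}E_\eta-E)\big\|_{L^2(\Sph)\to L^2(|y|\le1/h)}\to0 .
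\end{equation}

Assume this for the moment. The operator $|y|^{-1}E$ is compact, and $|y|^2D_{y_1}W$ converges boundedly and pointwise. So \eqref{eq:commt} becomes
\[
[\omega_1,t]=c_1\eta e^{-i\eta L}\big(E^*(D_{y_1}|y|^{-1})E+o(1)\big).
\]
The leading operator has kernel $c(\omega_1-\omega_1')|\omega-\omega'|^{1-d}$, with $c>0$. Between opposite caps we may divide by $\omega_1-\omega_1'$. This is bounded in operator norm, since
\[
|\omega_1-\omega_1'|^{-1}=\int_0^\infty e^{-\tau|\omega_1|}e^{-\tau|\omega_1'|}\,d\tau
\]
there. We obtain \eqref{eq:back}.

By rotation invariance, it suffices to prove \eqref{eq:claim} uniformly on normalized spherical harmonics $b$, of degree $\ell$. We use the standard bound $\|Eb\|^2_{H^1(|y|\le s)}\lesssim s$.

\emph{Large $\ell$.} Apply Proposition \ref{prop:nf} on $\R^d$, with $M$ a large power of $L$. For $r\le2$ we then have $m^2\gtrsim L^{-C}/(r+h)$. After rescaling, this gives
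\[
\|\jb y^{-1/2}E_\eta b\|_{H^1(|y|\le1/h)}\lesssim L^C .
\]
Functions of angular degree $\ell$ obey $\ell\||y|^{-1}u\|\le\|\nabla u\|$ on every ball about the origin. Splitting at $|y|=\ell$, we get $\||y|^{-1}E_\eta b\|\lesssim\ell^{-1/2}L^C$, and the same for $Eb$. Since $|e^{i\eta L/2}|\le L$, this settles the range $\ell\ge L^k$, for a large constant $k$.

\emph{Small $\ell$.} Let $\ell\le L^k$, and write $r=|y|$. Put
\[
r_1=L^{3k},\qquad W_1=\zeta(r/r_1)W,\qquad\phi(r)=\frac\eta2\int_0^r(W-W_1).
\]
Write $Eb=r^{-a}(f_++f_-)b$, where $f_\pm$ are the outgoing and incoming Riccati--Hankel parts. For $r\ge r_1\gg\ell^2$ they satisfy $f_\pm=O(1)$ and $f_\pm'\mp if_\pm=O(1/r)$, uniformly in $\ell$. Set
\[
u_0=r^{-a}(e^{-i\phi}f_++e^{i\phi}f_-)b .
\]
This equals $Eb$ for $r\le r_1$. The choice of $\phi$ cancels the term $\eta(W-W_1)u_0$ in $\mathsf Pu_0$, leaving
\[
\mathsf Pu_0=\eta W_1u_0+1_{r\ge r_1}\,O\big(|\eta|\,r^{-a-2+|\eta|}\big)\,b .
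\]
With $\nu=1/(12k)$, it follows that $\|\jb y^{1/2+\nu}\mathsf Pu_0\|\lesssim|\eta|r_1^\nu\to0$. By Corollary \ref{cor:flat} and Hardy's inequality, the exact solution $u=u_0-\mathsf R\mathsf Pu_0$ satisfies $\|r^{-1}(u-u_0)\|\to0$. Also,
\[
\|r^{-1}(u_0-Eb)\|\lesssim r_1^{-1/2+|\eta|}\to0 .
\]
Comparing incoming parts shows that $u=e^{i\phi(\infty)}E_\eta b$. Finally,
\[
\phi(\infty)=\tfrac12\eta\big(L+O(\log L)\big)=\tfrac12\eta L+o(1).
\]
This proves \eqref{eq:claim}.
\end{proof}

\begin{thebibliography}{DLMF}

\bibitem[BW13]{BW13} D. Baskin and J. Wunsch, \emph{Resolvent estimates and local decay of waves on conic manifolds}, J. Differential Geom. 95 (2013).

\bibitem[BM88]{BM88} E. Bierstone and P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988).

\bibitem[Da51]{Da51} R. H. Dalitz, \emph{On higher Born approximations in potential scattering}, Proc. Roy. Soc. London A 206 (1951).

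\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}, dlmf.nist.gov.

\bibitem[DZ19]{DZ19} S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering resonances}, AMS, 2019.

\bibitem[HW17]{HW17} L. Hillairet and J. Wunsch, \emph{On resonances generated by conic diffraction}, arXiv:1706.07869.

\bibitem[Hi21]{Hi21} P. Hintz, \emph{Semiclassical propagation through cone points}, arXiv:2101.01008.

\bibitem[Hi24]{Hi24} P. Hintz, \emph{Pseudodifferential operators on manifolds with scaled bounded geometry}, arXiv:2408.06651.

\bibitem[Ko54]{Ko54} W. Kohn, \emph{On the convergence of Born expansions}, Rev. Mod. Phys. 26 (1954).

\bibitem[Ma02]{Ma02} A. Martinez, \emph{Resonance free domains for non globally analytic potentials}, Ann. Henri Poincar\'e 3 (2002).

\bibitem[Me94]{Me94} R. Melrose, \emph{Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces}, in Spectral and scattering theory, Dekker, 1994.

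\bibitem[MW04]{MW04} R. Melrose and J. Wunsch, \emph{Propagation of singularities for the wave equation on conic manifolds}, Invent. Math. 156 (2004).

\bibitem[SW]{SW} E. Sussman and J. Wunsch, \emph{On the convergence of the Born series for Coulomb potentials}, arXiv:2512.17104.

\bibitem[Va89]{Va89} B. Vainberg, \emph{Asymptotic methods in equations of mathematical physics}, Gordon and Breach, 1989.

\bibitem[Va18]{Va18} A. Vasy, \emph{A minicourse on microlocal analysis for wave propagation}, in Asymptotic analysis in general relativity, Cambridge Univ. Press, 2018.

\bibitem[VZ00]{VZ00} A. Vasy and M. Zworski, \emph{Semiclassical estimates in asymptotically Euclidean scattering}, Comm. Math. Phys. 212 (2000).

\bibitem[We63]{We63} S. Weinberg, \emph{Quasiparticles and the Born series}, Phys. Rev. 131 (1963).

\bibitem[ZK58]{ZK58} C. Zemach and A. Klein, \emph{The Born expansion in non-relativistic quantum theory}, Nuovo Cimento 10 (1958).

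\bibitem[Zw12]{Zw12} M. Zworski, \emph{Semiclassical analysis}, AMS, 2012.

\end{thebibliography}

\end{document}
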